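\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Strong approximation for partial linear statistics]{Strong approximation for partial linear eigenvalue statistics of Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of a real or complex Wigner matrix with subexponential entries. We assume neither moment matching nor a density. We couple the matrix with one Gaussian series, shifted by three traces of its diagonal, which approximates the partial sums $\sum_{l\le k}f(\lambda_l)$ for all $k$ and all $f$ with bounded Lipschitz derivative at once. The error is one eigenvalue spacing at $\lambda_k$, times a power of $\log(2+\min(k,n-k))$. This is optimal up to the value of the power. As consequences, we obtain a central limit theorem when $k\to\infty$ arbitrarily slowly, and an invariance principle on the whole interval $[0,1]$ with the sharp rate $n^{-1/2}$.
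\end{abstract}
\maketitle

\section{Introduction}
A Wigner matrix is a random Hermitian matrix $M=M_n=n^{-1/2}(w_{ij})_{i,j=1}^n$ whose entries $w_{ij}$, $i\le j$, are independent and centered, with
\[
\E|w_{ij}|^2=1\quad(i<j),\qquad \E w_{ii}^2=\sigma^2\ge0 .
\]
We treat the real case ($\beta=1$) and the complex case with $\E w_{ij}^2=0$ for $i<j$ ($\beta=2$), under the following standing assumption.

\medskip\noindent\emph{Condition} $\mathbf C_0$. \emph{The number $\sigma^2$ and the mixed moments of $(w_{ij},\bar w_{ij})$, $i<j$, of order at most four do not depend on $i,j,n$. Moreover, $\|w_{ij}\|_p\le Cp^C$ for all $i,j$ and $p\ge2$.}
\medskip

Here $\|\cdot\|_p$ is the $L^p$ norm. Random sign matrices are included. We set $\tau=2/\beta-1$ and $\kappa=\E|w_{12}|^4-2-\tau$.

The eigenvalues $\lambda_1\le\dots\le\lambda_n$ follow the semicircle density $\rho_{sc}(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$, whose $t$-quantile we denote by $\gamma_t\in[-2,2]$. Their fluctuations are measured by
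\[
X[\varphi]=\sum_{l=1}^n\varphi(\lambda_l)-n\int\varphi\rho_{sc},\qquad
\N(u)=\#\{l:\lambda_l\le u\}-n\int_{-2}^u\rho_{sc}.
\]
For regular $\varphi$, the statistic $X[\varphi]$ obeys a central limit theorem (CLT); see \cite{LP,Sh,LS2}. Bao, Pan and Zhou \cite{BPZ} introduced two types of partial linear eigenvalue statistics (\textbf{PLES}),
\[
\mathcal A_n[f;u]=\sum_{l=1}^nf(\lambda_l)\mathbf 1_{\{\lambda_l\le u\}},\qquad
\mathcal B_n[f;k]=\sum_{l=1}^kf(\lambda_l),
\]
and the process $\mathcal S_n[f;t]$ which interpolates linearly the values $\mathcal B_n[f;k]$ at $t=k/n$. For $f\in C^4$ and complex matrices matching the GUE to fourth order, they proved CLTs for $u$ and $k$ in the bulk, and weak convergence of the centered process on $[\delta,1-\delta]$.

Landon and Sosoe \cite{LS1} removed the matching from these CLTs for $f\in C^3$ with $f'$ supported in the bulk. Gaussian fluctuations of $\N(u)$ are known from \cite{Gu,LS1,BM,Bou}, and Cipolloni and Lopatto \cite{CL} proved convergence of the counting field in the bulk for smooth entries. At the edge, CLTs for regular test functions hold on scales above $n^{-2/3+\varepsilon}$ \cite{LSX}. The closest quantitative result is that of Bao and He \cite{BH}. For one fixed $\varphi\in C^5$, they obtained the Kolmogorov rate $n^{-1+\varepsilon}$ after subtracting a multiple of $\Tr M$. For $\beta$-ensembles there are Wasserstein bounds \cite{LLW} and, through the tridiagonal model, couplings of the characteristic polynomial with a Gaussian field \cite{LaP}.

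For independent summands, Donsker's theorem is sharpened by the strong approximation of Koml\'os, Major and Tusn\'ady \cite{KMT}. Our aim is the corresponding sharpening of \cite{BPZ}, throughout the spectrum. Put
\[
f_u(x)=(f(x)-f(u))\mathbf 1_{\{x\le u\}},\qquad
c_j(\varphi)=\frac1\pi\int_0^\pi\varphi(2\cos\theta)\cos j\theta\,d\theta,
\]
and let $\mathcal F$ be the class of real $C^1$ functions with $\|f'\|_\infty+\mathrm{Lip}(f')\le1$. Let $D$ be the diagonal part of $M$. For independent standard normal variables $(g_j)_{j\ge2}$, \emph{independent of $D$}, define
\begin{equation}\label{Z}
\Z[\varphi]=\sum_{j\ge1}c_j(\varphi)(b_j+d_j)+\sum_{j\ge2}c_j(\varphi)\sqrt{jv_j}\,g_j .
\end{equation}
Here $d_j=\mathbf 1_{\{j\le3\}}\Tr D^j$, and the constants $b_j,v_j$ are given by
\begin{equation}\label{bv}
\sum_{j\ge1}b_jx^j=\frac{\tau x^4}{1-x^2}-x^2+\kappa x^4,\qquad
\sum_{j\ge1}v_jx^j=\frac2\beta\,\frac{x^2}{1-x}+\kappa x^2 .
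\end{equation}
For $\varphi=f_u$ the series converge absolutely, because $|c_j(f_u)|\le Cj^{-2}$. Finally, let
\[
\vt(z)=|z^2-4|^{1/2},\qquad \Lambda(z)=\log(e+n\vt(z)^3),\qquad \ell(u)=\frac1{n\vt(u)+n^{2/3}}.
\]
The quantity $\ell(u)$ is the order of the eigenvalue spacing at $u\in[-2,2]$. With $\hat k=1+\min(k,n-k)$, we have $\ell(\gamma_{k/n})\asymp n^{-2/3}\hat k^{-1/3}$ and $\Lambda(\gamma_{k/n})\asymp\log(1+\hat k)$.

\begin{thm}\label{main}
There is a constant $C$ such that, for all large $n$, one can construct $M_n$, $(g_j)$ and a variable $\Gamma_n$ on one probability space, with $\|\Gamma_n\|_p\le Cp^C$ for $2\le p\le\log n$, so that almost surely the following hold for all $f\in\mathcal F$.

(i) For all $u\in[-2,2]$,
\[
\Big|\mathcal A_n[f;u]-n\int_{-2}^uf\rho_{sc}-f(u)\N(u)-\Z[f_u]\Big|\le\Gamma_n\Lambda(u)^C\ell(u).
\]

(ii) For all $1\le k\le n$,
\[
\Big|\mathcal B_n[f;k]-n\int_{-2}^{\gamma_{k/n}}f\rho_{sc}-\Z[f_{\gamma_{k/n}}]\Big|\le\Gamma_n\frac{\log^C(1+\hat k)}{n^{2/3}\,\hat k^{1/3}} .
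\]
\end{thm}

In the bulk the error is thus $(\log n)^C/n$, although the sum has of order $n$ terms. The next result shows that the spacing is the right unit and that some logarithm is needed.

\begin{thm}\label{lower}
Let $\mathcal D_k$ be the difference in Theorem \ref{main}(ii) for $f(x)=x$, under any coupling in which $(g_j)$ is independent of $D$. If $\hat k\to\infty$, then
\[
\liminf_{n\to\infty}\mathbb P\Big(\max_{|l-k|\le1}|\mathcal D_l|\ge n^{-2/3}\hat k^{-1/3}\Big)>0 .
\]
Moreover, for some $c>0$, $\max_{n/4\le k\le3n/4}|\mathcal D_k|\ge c\sqrt{\log n}/n$ with probability tending to one.
\end{thm}

\begin{rem}
The best power of the logarithm in Theorem \ref{main} is therefore at least $1/2$. We do not determine it.
\end{rem}

The error in Theorem \ref{main} involves $\log\hat k$ rather than $\log n$. This gives CLTs arbitrarily close to the Tracy--Widom regime.

\begin{thm}\label{clt}
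Fix $f\in\mathcal F$ and $p\ge2$.

(i) If $u=u_n\in[-2,2]$ and $n\vt(u)^3\to\infty$, there is a standard normal $\zeta$ with
\[
\Big\|\mathcal A_n[f;u]-n\int_{-2}^uf\rho_{sc}-f(u)\sqrt{\tfrac{\Lambda(u)}{\beta\pi^2}}\,\zeta\Big\|_p\le C_p\log\Lambda(u).
\]

(ii) If $k\to\infty$ and $k/n\to0$, then
\[
\frac{\mathcal B_n[f;k]-n\int_{-2}^{\gamma_{k/n}}f\rho_{sc}}{2+\gamma_{k/n}}\stackrel d\longrightarrow f'(-2)\,N\Big(-\frac\tau4,\frac2{\beta\pi^2}\Big).
\]
\end{thm}

For the process, let $g_1$ be a standard normal variable independent of $(g_j)_{j\ge2}$. Define the Gaussian process $\mathcal S[f;t]$ as $\Z[f_{\gamma_t}]$ with $(d_1,d_2,d_3)$ replaced by $(\sigma g_1,\sigma^2,0)$.

\begin{thm}\label{proc}
There is a coupling such that, for every fixed $p\ge2$ and large $n$,
\[
\Big\|\sup_{f\in\mathcal F}\sup_{0\le t\le1}\Big|\mathcal S_n[f;t]-n\int_{-2}^{\gamma_t}f\rho_{sc}-\mathcal S[f;t]\Big|\Big\|_p\le C_pn^{-1/2}.
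\]
If the $w_{ii}$ are random signs, no coupling has a smaller order of error.
\end{thm}

\begin{rem}
For convergence in law only the values of $f$ near $[-2,2]$ matter. The limit theorems of \cite{BPZ} for Wigner matrices therefore follow from the case $\beta=2$, $\kappa=0$, $\sigma=1$.
\end{rem}

We expand $X$ in wavelets and couple all the coefficients together. A coefficient that involves $N$ eigenvalues is matched with a Gaussian up to about $1/N$. The coupling follows an Ornstein--Uhlenbeck flow, with a velocity read off from a Stein identity. This idea comes from \cite{LNP} and, for identities of higher order, from \cite{Bon}. Two further devices give the optimal rate. We charge each error term to its finest wavelet, and we bound the terms of high order through the operator norm of a Gram matrix, which avoids iterated cumulant expansions.

Throughout, $n$ is large, $C,c$ are positive constants, and $L$ stands for $(\log n)^C$; their values may change between occurrences. Section 2 contains the local laws and the wavelet basis. Section 3 proves the Stein identity, and Section 4 constructs the coupling. Theorems \ref{main} and \ref{clt} are proved in Section 5, and Theorems \ref{proc} and \ref{lower} in Section 6. The Appendix lists the known results that we use.

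\section{Preliminaries}
The variable $z$ ranges over a fixed bounded subset of $\mathbb C\setminus\mathbb R$, and $E=\re z$, $\eta=|\im z|\le\vt(z)$. We use the sign convention
\[
G=(z-M)^{-1},\quad s=\tfrac1n\Tr G,\quad m=\int\frac{\rho_{sc}(x)dx}{z-x},\quad X(z)=n(s-m).
\]
Then $z=m+1/m$, $|m|<1$ and $|\im m|\le\vt$. We recall the Ward identity $\|Gy\|^2=|\im\langle y,Gy\rangle|/\eta$. The derivative $\partial_{ij}$ treats $M_{ij}$ and $M_{ji}$ as independent variables, so $\partial_{ij}G_{ab}=G_{ai}G_{jb}$. For $x\in[0,1]$, the matrix $M^{ij,x}$ is $M$ with $M_{ij}$ and $M_{ji}$ multiplied by $x$.

In Sections 2 and 3 the exponent $p$ satisfies $2\le p\le(\log n)^K$, where $K$ is arbitrary and constants may depend on $K$. We write $A\prec B$ if $\|A\|_p\le LB$ for all such $p$. This relation is stable under products, integrals and maxima of $n^C$ variables. It implies $|A|\le LB$ outside an event of probability $\exp(-(\log n)^K)$, for any $K$. Events this small are discarded by means of the crude bound $\|G\|\le1/\eta$. Separating the cases $\vt\le n^{-1/6}$ and $\vt>n^{-1/6}$ gives, for each $A>0$,
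\begin{equation}\label{abs}
(\log n)^A(\vt(z)+n^{-1/3})\le C_A\Lambda(z)^A .
\end{equation}

Let $d(z,\tilde z)=|E-\tilde E|+\eta+\tilde\eta$ and $\varrho(z,\tilde z)=d(z,\tilde z)/\min(\eta,\tilde\eta)$. A positive function $B$ is \emph{moderate} if $B(z)\le C\varrho(z,\tilde z)^CB(\tilde z)$. Examples are $\eta$, $\vt$, $\Lambda$, $d(\cdot,z_0)$ and $|z-x|$ for real $x$, and their sums, products and real powers. A complex measure $\nu$ is \emph{localized at $z_0$} if $\int\varrho(z,z_0)^q|\nu|(dz)\le C_q$ for every $q$. In that case $\int B\,d|\nu|\le CB(z_0)$ for moderate $B$. If $F$ is a random analytic function with $\|F(z)\|_p\le B(z)$ and $B$ is moderate, then
\begin{equation}\label{dd}
\Big\|\frac{F(z)-F(\tilde z)}{z-\tilde z}\Big\|_p\le C\,\frac{B(z)+B(\tilde z)}{d(z,\tilde z)} .
\end{equation}
This is trivial if $|z-\tilde z|\ge d(z,\tilde z)/8$, and otherwise follows from Cauchy's formula.

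\subsection*{Local laws}
We need the local laws with a precise dependence on $p$ and $n$. Bounds of the following type appear in \cite{CMS,BMP}, and the proof uses a recursive moment estimate as in \cite{LeS}. Set
\[
\T=\sum_{l:|\lambda_l|>2}\big(1+n^{2/3}(|\lambda_l|-2)\big)^2 .
\]

\begin{lem}\label{av}
We have $\|X(z)\|_p\le Cp^C/\eta$, $\|\T\|_p\le Cp^C$, and $\|\N(u)\|_p\le Cp^C\Lambda(u)$ for $|u|\le2$.
\end{lem}
\begin{proof}
Let $p$ be an integer and $\im z\ge1/n$. The numbers $\mu=z/2-s$ and $\mu_0=z/2-m$ lie in the upper half-plane, and $|\mu_0|=\vt/2$. Put
\[
P=\mu^2-\mu_0^2=s^2-\tfrac1n\Tr MG,\qquad \Pi=\frac{\im\mu}{n\eta}\ge\frac1{2n},\qquad \Theta=\frac{|\mu|}{n\eta}+\frac1{(n\eta)^2}\ge\Pi .
\]
We compute $\E|P|^{2p}$ by applying Lemma \ref{cum}, with $Q=\lceil p\log n\rceil$, to each $\E M_{ij}G_{ji}P^{p-1}\bar P^p$. By Lemma \ref{eyy} and the resolvent and Ward identities, we may assume that the entries of $G$ and $\eta G^2$ are at most $B=C(1+\varpi/(n\eta))$, also for $M^{ij,x}$. The mean square of the entries of either matrix is at most $\Pi$. Since $\partial_{ij}s=(\eta G^2)_{ji}/(n\eta)$, a derivative of $P$ is a sum of products of such entries, each with a coefficient at most $2\Theta$. A term with $q$ derivatives thus replaces at most $q$ of the $2p-1$ factors $|P|$ by $\Theta$.

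We bound the remaining coefficient, summed over $i\ne j$. For $q=1$, the product $G_{ii}G_{jj}$ cancels $s^2$ up to $B^2/n$. The other terms contain two off-diagonal entries and give $Cp\Pi$. For $q=2$, each term contains an off-diagonal entry, which gives $Cp^2B^2(\Pi/n)^{1/2}\le Cp^2(\Pi+B^4/n)$. For $q\ge3$ we use the trivial bound $n^{-(q-1)/2}(CpqB)^{Cq}$. The terms $i=j$ obey this trivial bound, for all $q\ge1$, with an extra factor $1/n$. As $B^C/n\le C(\Pi+n^{-1/2}\Theta)$, summation over $q$ yields
\[
\E|P|^{2p}\le Cp^C\,\E\big[(\Pi+n^{-1/2}\Theta)(|P|+\Theta)^3(|P|+n^{-1/4}\Theta)^{2p-4}\big]+n^{-10p}.
\]
Write $\|\cdot\|=\|\cdot\|_{2p}$. We apply H\"older's inequality when $\|P\|\ge pn^{-1/4}\|\Theta\|$, and get in all cases
\begin{equation}\label{P}
\|P\|\le Cp^C\|\Theta\|^{3/4}\big(\|\Pi\|+n^{-1/2}\|\Theta\|\big)^{1/4}.
\end{equation}
Let $\Delta=\min_\pm|\mu\pm\mu_0|$. Then $|P|\ge\Delta\max(\Delta,|\mu_0|)$ and $|\mu|\le\Delta+|\mu_0|$, so \eqref{P} gives $\|\Delta\|\le Cp^C/(n\eta)$. Also $|\im(s-m)|\le\Delta$. Hence $\|\im X(z)\|\le Cp^C/\eta$. This extends to $\eta<1/n$, because $\eta|\im\Tr G|$ increases with $\eta$. The Schwarz formula on a circle of radius $\eta/2$ now gives $\|X'(z)\|\le Cp^C/\eta^2$. Integrating from $z=i$, where $|s-m|=\Delta$, proves the first claim.

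Next take $z=\pm(2+tn^{-2/3})+in^{-2/3}$ with an integer $1\le t\le n^{2/3}$. Here $|\mu_0|\asymp n^{-1/3}t^{1/2}$ and $\im\mu_0\le Cn^{-1/3}t^{-1/2}$. So $\|\Theta\|\le Cp^Cn^{-2/3}t^{1/2}$ and $\|\Pi\|\le Cp^Cn^{-2/3}$, and \eqref{P} gives $\|\Delta\|\le\|P\|/|\mu_0|\le Cp^Cn^{-1/3}t^{-1/8}$. The number $\#_t$ of eigenvalues within $\eta$ of $E$ is at most $2n^{1/3}(\im\mu_0+\Delta)$. It is an integer, so $\|\#_t\|_p\le\|\#_t\|_{32p}^{32}\le Cp^Ct^{-4}$. With Lemma \ref{eyy}, this proves the second claim.

By Lemma \ref{hs} and the first claim, a smooth bump $\varphi$ of height one, on any scale, has $\|X[\varphi]\|_p\le Cp^C$. Let $u\ge0$, say. On $(-\infty,2]$ we squeeze $\mathbf 1_{(u,\infty)}$ between two smooth functions which rise on scale $\ell(u)$ at $u$ and fall on scale $2-u+n^{-2/3}$ beyond $2$. Each is a sum of $O(\Lambda(u))$ dyadic bumps. Their integrals against $n\rho_{sc}$ differ by $O(1)$, and at most $\T$ eigenvalues exceed $2$. The third claim follows.
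\end{proof}

The second bound below is a crude form of the isotropic law \cite{KY}, with only a logarithmic loss. Put
\[
\Psi=\sqrt{\frac{\vt}{n\eta}}+\frac1{n\eta}\ge n^{-1/2},\qquad \Upsilon=\frac{\vt+n^{-1/4}}{\sqrt n\,\eta}.
\]

\begin{lem}\label{iso}
We have $G_{ab}-m\delta_{ab}\prec\Psi$. For $a,b\in\{i,j\}$ the same holds for $M^{ij,x}$. For deterministic unit vectors, $\langle\mathbf x,(G-m)\mathbf y\rangle\prec\Upsilon$.
\end{lem}
\begin{proof}
By Schur's formula the $\{i,j\}$ block of $G$ is $(1/m-R)^{-1}$, with $R=M_{\{i,j\}}+h^*G^{(ij)}h-m$. Here $h$ is the rest of the two columns and $G^{(ij)}$ is the resolvent of the minor. Interlacing gives $|\Tr G-\Tr G^{(ij)}|\le C/\eta$. So Lemmas \ref{av} and \ref{mom}(i) and the Ward identity give $R\prec\Psi$, also for $M^{ij,x}$. This proves the first claim for $\eta\ge L/n$. For smaller $\eta$ we use that $\eta\max_{a,b\in\{i,j\}}|G_{ab}|$ increases with $\eta$, again by the Ward identity.

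Now let $\eta\ge n^{-1/2}$ and $\Xi=\sup_{\mathbf x,\mathbf y}\|\langle\mathbf x,(G-m)\mathbf y\rangle\|_p$. For $r_i=|(G^*\mathbf x)_i|+|(G\mathbf y)_i|$ we have $\|\sum r_i^2\|_p\le W:=C(\vt+\Xi)/\eta$, and $W\ge1$. By the resolvent expansion to second order, resampling $M_{ij}$ changes $\langle\mathbf x,G\mathbf y\rangle$ by at most $Ln^{-1/2}r_ir_j+Ln^{-1}(r_i^2+r_j^2)$, outside a negligible event. By Lemma \ref{mom}(ii), the fluctuation of $\langle\mathbf x,G\mathbf y\rangle$ is at most $Ln^{-1/2}W$ in $L^p$.

For the mean, use $G-m=m(M-s)G+m(s-m)G$ and Lemma \ref{cum} with $Q=1$. The first order terms cancel $sG$ up to $LW/n$. The remainder is at most $Ln^{-3/2}\sum_{i,j}|\mathbf x_i|\|r_i+r_j\|_2\le Ln^{-1/2}W$, and Lemma \ref{av} bounds the term $(s-m)G$ likewise. Thus $\Xi\le L(\vt+\Xi)/(\sqrt n\eta)$, which gives the claim for $\eta\ge\eta_0:=2Ln^{-1/2}$. Since $\eta^2\|G\mathbf y\|^2$ increases with $\eta$, for $\eta<\eta_0$ we have
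\[
\|\partial_\eta\langle\mathbf x,(G-m)\mathbf y\rangle\|_p\le C\eta_0\,\vt(E+i\eta_0)/\eta^2 .
\]
Integration in $\eta$ completes the proof.
\end{proof}

\subsection*{A wavelet basis}
Define polynomials by $T_j(2\cos\theta)=2\cos j\theta$. The $T_j'/j$ are orthonormal for $\rho_{sc}$, and for $|x|\le2$,
\begin{equation}\label{gen}
\frac1{z-x}=\sum_{j\ge1}m^j\frac{T_j'(x)}j,\qquad \frac{1/m-m}{z-x}-1=\sum_{j\ge1}m^jT_j(x).
\end{equation}
Writing $u=2\cos\theta_u$ with $\theta_u\in[0,\pi]$, we also have, for Lipschitz $\varphi$,
\begin{equation}\label{cj}
c_j(\varphi)=\frac1{\pi j}\int_{-2}^2\varphi'(u)\sin j\theta_u\,du .
\end{equation}

An index $I$ consists of a \emph{level} $a_I\in\{2,4,8,\dots\}$ and an odd multiple $\theta_I\in(0,\pi)$ of $\pi/a_I$. With $\Omega$ from Lemma \ref{meyer}, let
\[
\alpha_{Ij}=2(a_Ij)^{-1/2}\,\Omega(j/a_I)\cos j\theta_I .
\]
Taking even parts in that lemma shows that $\alpha_{I1}=0$ and that the sequences $(\sqrt j\alpha_{Ij})_{j\ge2}$ form an orthonormal basis of $\ell^2$. The one sequence of level $2$ is supported at $j=2$, so the others vanish there. Set
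\[
\vt_I=\sin\theta_I\ge\frac2{a_I},\quad \eta_I=\frac{\vt_I}{a_I},\quad z_I=2\cos\theta_I+i\eta_I,\quad N_I=n\eta_I\vt_I,\quad \Lambda_I=\Lambda(z_I).
\]
Then $\vt(z_I)\asymp\vt_I$, and the formula for a difference of cosines gives
\begin{equation}\label{dIJ}
d(z_I,z_J)\ge c(\vt_I+\vt_J)\big(|\theta_I-\theta_J|+1/a_J\big).
\end{equation}

\begin{lem}\label{wav}
(i) There are real functions $e_I$ on $\mathbb R$, equal to $\sum_j\alpha_{Ij}T_j$ for $|x|\le2+a_I^{-2}$, and measures $\nu_I,\nu_I'$ localized at $z_I$, such that
\begin{gather}
e_I(x)=\frac1{a_I}\int\Big(\frac{1/m-m}{z-x}-1\Big)\nu_I(dz),\qquad e_I'(x)=\int\frac{\nu_I'(dz)}{z-x},\label{eI}\\
\int m^jd\nu_I=a_I\alpha_{Ij},\qquad \int m^jd\nu_I'=j\alpha_{Ij}\qquad(j\ge1).\label{moments}
\end{gather}
In particular $|e_I|\le C$, $|e_I''(x)|\le C\eta_I|x-z_I|^{-3}$ and $\|X[e_I]\|_p\le Cp^C$.

(ii) Let $|u|\le2$ and $\psi_u(x)=(u-x)_+$. On $[-2,2]$ we have $\psi_u=c_0(\psi_u)+c_1(\psi_u)x+\sum_I\chi_I(u)e_I$, where for every moderate $B$ and every level $a$,
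\begin{equation}\label{level}
\sum_{a_I=a}|\chi_I(u)|B(z_I)\le C\eta_aB(u+i\eta_a),\qquad \eta_a=\frac{\vt(u)+1/a}a .
\end{equation}
\end{lem}
\begin{proof}
Write $a=a_I$ and $H_I(\theta)=\sum_j\alpha_{Ij}\sin j\theta$. Repeated summation by parts gives, for every $q$,
\begin{equation}\label{H}
|H_I(\theta)|\le C_q(1+a|\re\theta-\theta_I|)^{-q}\qquad(0\le\re\theta\le\pi,\ |\im\theta|\le4/a).
\end{equation}
The polynomial $a\sum_j\alpha_{Ij}T_j'/j$ equals $aH_I(\theta)/\sin\theta$ at $2\cos\theta$. By the maximum principle near $0$ and $\pi$, the denominator may be replaced by $|\sin\theta|+1/a$ in upper bounds. Multiply this polynomial by a smooth cutoff which passes from $1$ to $0$ on $2+a^{-2}\le|x|\le2+2a^{-2}$, and call the product $h_I$. By \eqref{H} and Cauchy's estimates, $h_I$ satisfies the hypothesis of Lemma \ref{hs} at $z_I$. Let $\nu_I$ be the resulting measure and define $e_I$ by \eqref{eI}. Equivalently,
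\[
a\,e_I(x)=xh_I(x)-2\int\frac{h_I(x)-h_I(y)}{x-y}\rho_{sc}(y)dy .
\]
So $e_I$ is a polynomial where the cutoff is one, and \eqref{gen} identifies it. To obtain $\nu_I'$, differentiate $e_I$ and write $(z-x)^{-2}$ as a Cauchy integral over the circle of radius $\eta/2$ about $z$. This measure is localized, since $|1/m-m|/(a\eta)=\vt/(a\eta)$ is moderate and is bounded at $z_I$. Comparing coefficients in \eqref{gen} gives \eqref{moments}.

In (ii), $\chi_I(u)=\sum_jj\alpha_{Ij}c_j(\psi_u)$. It vanishes at $u=\pm2$, and $\chi_I'(u)=-H_I(\theta_u)/\pi$ by \eqref{cj}. Integrating from the endpoint on the side away from $\theta_I$ gives $|\chi_I(u)|\le C_q\eta_I(1+a|\theta_u-\theta_I|)^{-q}$. Since $\varrho(z_I,u+i\eta_a)\le C(1+a|\theta_u-\theta_I|)^2$, we get \eqref{level}, and with it uniform convergence of the expansion.
\end{proof}

\section{Stein identity for Wigner matrices}
Let $v_I=v_2$ if $a_I=2$, and $v_I=2/\beta$ otherwise. Let $\mathcal I=\{I:N_I\ge1,\ v_I>0\}$. For $I\in\mathcal I$,
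\begin{equation}\label{sizes}
a_I\le n,\quad \eta_I\ge\frac1n,\quad \vt_I\ge n^{-1/3},\quad \Psi(z_I)\le C\sqrt{\frac{a_I}n},\quad \Upsilon(z_I)\le\frac{Ca_I}{\sqrt{n\vt_I}} .
\end{equation}
In this section and in the construction of the coupling, indices lie in $\mathcal I$, and we delete from $\nu_I$ the part where $\eta<n^{-11/10}$. We define $e_I$ and $\nu_I'$ from the rest as before. On the deleted part $\varrho(z,z_I)\ge n^{1/10}$. So $X[e_I]$, and the sequences \eqref{moments} in $\ell^1$, change by $O(n^{-q})$ for every $q$. These errors are absorbed in the bounds below. On the remaining supports $\Psi\le Cn^{1/10}$. Define
\[
\xi_I=v_I^{-1/2}\Big(X[e_I]-\sum_j\alpha_{Ij}(b_j+d_j)\Big).
\]

A \emph{factor of order $q\ge1$} is an array
\[
V_J(i,j)=v_J^{-1/2}n^{-q/2}\int\pi_{ij}(z)\,\tilde\nu_J(dz),\qquad J\in\mathcal I,\quad i\ne j .
\]
Here $\tilde\nu_J$ is one of $\nu_J',\nu_J,m\nu_J,m^2\nu_J$, and $\pi_{ij}$ is a fixed monomial in $G_{ii},G_{ij},G_{ji},G_{jj}$ in which each of $i,j$ occurs $q$ times. Fix $Q=\lceil(\log n)^3\rceil$.

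\begin{lem}\label{fac}
Let $V$ be a factor of order $q\le Q+2$, and $\delta_q=n^{-(q-2)_+/3}$. Then $V_J(i,j)\prec\delta_q\sqrt{a_J}/n$, also when evaluated at $M^{ij,x}$. The matrix $(V_J(i,j))$, with rows $J$ of level $a$ and columns $(i,j)$, has operator norm $\prec\delta_q\sqrt a$.
\end{lem}
\begin{proof}
For $q\ge2$, Lemma \ref{iso} gives $\|V_J(i,j)\|_p\le n^{-q/2}L^qn^{(q-2)/10}\le L\delta_q/n$. Both claims follow, the second through the Hilbert--Schmidt norm. For $q=1$ the monomial is an off-diagonal entry, so the first claim follows from \eqref{sizes}. The squared operator norm is at most $C$ times the norm of the Gram matrix $(\frac1n\Tr A_JA_{J'}^*)$, where $A_J=\int G\,d\tilde\nu_J$. Now $\frac1n\Tr G(z)G(\tilde z)+\frac12$ is the divided difference of $z/2-s\prec\vt+1/(n\eta)$. By \eqref{dd} and \eqref{dIJ}, the Gram entries are $\prec(|\theta_J-\theta_{J'}|+1/a)^{-1}$. So the row sums are $\prec a$.
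\end{proof}

\begin{thm}\label{stein}
There are random tensors $S$ such that, for every bounded smooth $\Phi=\Phi(\xi,D)$ with bounded derivatives, and with $\partial_J=\partial/\partial\xi_J$,
\begin{equation}\label{st}
a_I\E[\xi_I\Phi-\partial_I\Phi]=\sum_{r=0}^Q\ \sum_{J_1,\dots,J_r}\E\,S_{IJ_1\dots J_r}\partial_{J_1}\cdots\partial_{J_r}\Phi+\mathcal R_I(\Phi).
\end{equation}
They have the following properties.

(a) $\|S_I\|_p\le C(p\Lambda_I)^Ca_I/N_I$.

(b) For every level $a\le a_I$,
\[
\Big(\sum_{a_J=a}\|S_{IJ}\|_p^2+\|S_{JI}\|_p^2\Big)^{1/2}\le C(p\Lambda_I)^C\frac a{N_I}+L\vt_I\frac{\sqrt{aa_I}}{N_I}.
\]

(c) For $r\ge2$, $S$ is a sum of tensors $\sum_{i\ne j}y_{ij}V^0(i,j)\otimes\dots\otimes V^r(i,j)$, whose factors have total order $q\le Q+1$. At most $L^q$ of them have total order $q$, and for these $|y_{ij}|\le L^q(1+\|D\|)^2$.

(d) $\mathcal R_I(\Phi)$ is a sum of at most $L^Q$ terms
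\[
\sum_{i\ne j}\int_0^1\E\,y_{ij}(x)V_I^0\sum_{J_1,\dots,J_r}V^1_{J_1}\cdots V^r_{J_r}\,\partial_{J_1}\cdots\partial_{J_r}\Phi\,dx
\]
of total order $Q+2$. Here $\xi$ and the factors $V^b=V^b(i,j)$ are evaluated at $M^{ij,x}$, and $|y_{ij}(x)|\le L^Q(1+\|D\|)^2(1+|w_{ij}|)^{Q+2}$.
\end{thm}
\begin{proof}
We must not differentiate in $D$, so we first remove the diagonal algebraically. Let $U=1+mD+m^2D^2$, with diagonal entries $u_i$. For fixed $z$, let $X_U(\zeta)=\Tr UG(\zeta)-nm(\zeta)$. We have $(M-D-m)G=m^{-1}(1-mD)G-1$ and $U(1-mD)=1-m^3D^3$. Hence
\begin{multline}\label{loop}
(1/m-m)X(z)-\sum_jd_jm^j=\sum_{i\ne j}u_iM_{ij}G_{ji}-s\Tr UG\\
+\tfrac1nX(z)X_U(z)+m^2\Tr D^3(G-m).
\end{multline}
Since $u_i-1\prec n^{-1/2}$ and $\Tr(U-1)\prec1$, we have $X_U(\zeta)-X(\zeta)\prec\sqrt n\Psi(\zeta)$. So Lemma \ref{av} and \eqref{abs} give
\begin{equation}\label{XU}
\|X_U(\zeta)\|_p\le C(p\Lambda(\zeta))^C/|\im\zeta| .
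\end{equation}

Multiply \eqref{loop} by $\Phi$, take expectations and integrate against $v_I^{-1/2}\nu_I$. Expand each $\E u_iM_{ij}G_{ji}\Phi$ by Lemma \ref{cum}, using
\[
\partial_{ij}\xi_J=v_J^{-1/2}\int G_{ji}(\tilde z)\,\nu_J'(d\tilde z).
\]
The product and chain rules give at most $(Cq)^{Cq}\le L^q$ terms of total order $q$. The terms with $r\ge2$ derivatives of $\Phi$ have the form (c), and the remainder has the form (d).

It remains to treat $r=0$ and $r=1$. We estimate these terms before integration in $z$ and $\tilde z$. Write $\tilde G,\tilde m$ for the values at $\tilde z$, with $\tilde z=z$ if $r=0$. Let $\Psi_*=\Psi(z)+\Psi(\tilde z)$, $\Upsilon_*=\Upsilon(z)+\Upsilon(\tilde z)$ and
\[
\mathcal E(z,\tilde z)=(1+\Psi_*)^6\Big(\sqrt n\Psi_*^3+\Psi_*\Upsilon_*+\frac1{n\eta}+\frac1{n\tilde\eta}\Big).
\]
The last term of \eqref{loop} is $\prec\mathcal E$. Expanding the entries around $m$ and $\tilde m$ also gives
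\begin{equation}\label{diag}
\frac1n\sum_iu_iG_{ii}\tilde G_{ii}-m\tilde m\prec\mathcal E,
\end{equation}
and the same without $u_i$. A term of total order $q$ is $n^{-q/2}\sum_{i\ne j}$ of a cumulant, times $u_i$, times a monomial of degree $q$ in entries of $G,\tilde G$. Its number of off-diagonal entries has the parity of $q$. For $q\le4$ the cumulant is constant on $i<j$ and on $i>j$.

\emph{Order $q=2$.} For $r=0$ and $r=1$ the terms are, respectively,
\[
s\Tr UG+\frac\tau n\Tr UG^2-\frac{1+\tau}n\sum_iu_iG_{ii}^2,\qquad
\frac{1+\tau}n\Big(\Tr U\tilde GG-\sum_iu_iG_{ii}\tilde G_{ii}\Big).
\]
The term $s\Tr UG$ cancels in \eqref{loop}. To the rest we apply \eqref{diag} and
\[
\frac1n\Tr U\tilde GG=\frac{m\tilde m}{1-m\tilde m}-\frac1n\,\frac{X_U(z)-X_U(\tilde z)}{z-\tilde z}.
\]

\emph{Order $q=3$.} Monomials with three off-diagonal entries give $\sqrt n\Psi_*^3$. The others lead to sums $n^{-3/2}\sum_{i<j}(A+A_i)G_{ij}(B+B_j)$, possibly with $\tilde G$ or a transpose in place of $G$. Here $A,B$ are bounded constants and $A_i,B_j\prec\Psi_*$. By Lemma \ref{iso}, the row and column sums of $(G_{ij})_{i<j}$ are $\prec\sqrt n\Upsilon_*$. Dividing the triangle into dyadic blocks gives $\sum_{i<j}G_{ij}\prec n\Upsilon_*$. So these sums are $\prec\mathcal E$.

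\emph{Order $q=4$.} Monomials with at least two off-diagonal entries contribute $\prec\mathcal E$. Purely diagonal monomials arise only from $\frac\kappa{2n^2}\partial_{ij}\partial_{ji}^2(G_{ji}\Phi)$. For both $r=0$ and $r=1$ they add up to $\kappa n^{-2}\sum_{i\ne j}u_iG_{ii}\tilde G_{ii}G_{jj}\tilde G_{jj}$. By \eqref{diag}, this is $\kappa m^2\tilde m^2$ up to an error $\prec\mathcal E$.

\emph{Orders $q\ge5$.} For $q=5$ there is an off-diagonal entry, which gives $n^{-1/2}\Psi_*(1+\Psi_*)^4$. The higher orders sum to at most $\sum_{q\ge6}L^qn^{2-q/2}(1+\Psi_*)^q$ in $L^p$. Both contributions are $\prec\mathcal E$.

By \eqref{bv}, the main terms add up to $\sum_jb_jm^j$ for $r=0$ and to $\sum_jv_j(m\tilde m)^j$ for $r=1$. By \eqref{moments}, the first completes the centering of $\xi_I$. The second integrates to
\[
a_I(v_Iv_J)^{-1/2}\sum_jjv_j\alpha_{Ij}\alpha_{Jj}=a_I\delta_{IJ}.
\]
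This proves \eqref{st}, with $S_I$ and $S_{IJ}$ the integrated errors. All our bounds are moderate. So \eqref{dd} and \eqref{XU} give
\begin{gather*}
\|S_I\|_p\le\frac{C(p\Lambda_I)^C}{n\eta_I^2}+L\mathcal E(z_I,z_I),\\
\|S_{IJ}\|_p+\|S_{JI}\|_p\le Cp^C\,\frac{\Lambda_I^C/\eta_I+\Lambda_J^C/\eta_J}{n\,d(z_I,z_J)}+L\mathcal E(z_I,z_J).
\end{gather*}
For $a_J\le a_I$, \eqref{sizes} yields $\mathcal E(z_I,z_J)\le Cn^{-1}a_I^{3/2}(\vt_I^{-1/2}+\vt_J^{-1/2})$. With \eqref{abs}, this proves (a). It also gives the second term in (b), because $\sum_{a_J=a}\vt_J^{-1}\le La$. For the first term, put $h_J=|\theta_I-\theta_J|+1/a$ and use \eqref{dIJ} together with
\[
\frac{\Lambda_J^C}{\vt_I+\vt_J}\le C\frac{\Lambda_I^C}{\vt_I},\qquad \sum_{a_J=a}\frac1{h_J^2}\le Ca^2,\qquad \sum_{a_J=a}\frac1{\vt_J^2h_J^2}\le\frac{Ca^2}{\vt_I^2}.
\]
The last bound holds because $\vt_I\le\vt_J+h_J$ and $\sum_{a_J=a}\vt_J^{-2}\le Ca^2$.
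\end{proof}

\section{Gaussian coupling for Wigner matrices}
We now turn the Stein identity into a coupling.

\begin{thm}\label{coup}
There is a coupling of $M$ and $(g_j)$ such that $R_I=X[e_I]-\Z[e_I]$ satisfies, for every index $I$ and $2\le p\le2\log n$,
\[
\|R_I\|_p\le C(p\Lambda_I)^C\min(1,N_I^{-1}).
\]
\end{thm}
\begin{proof}
Let $\epsilon_I=\Lambda_I^A/N_I$, with a large constant $A$. Let $Z$ be an independent standard normal vector in $\mathbb R^{\mathcal I}$. For $t\ge0$ put
\[
Y_{t,I}=e^{-a_It}\xi_I+\varsigma_IZ_I,\qquad \varsigma_I^2=1-e^{-2a_It}+\epsilon_I^2,\qquad \omega_I=e^{-a_It}/\varsigma_I .
\]
Then $\omega_I\le(2a_It)^{-1/2}$ and $\omega_I\le1/\epsilon_I\le n$. For a factor $V$ of order $q$, write $\omega V=(\omega_JV_J)_J$ and let $|\cdot|$ be the Euclidean norm in $J$. Lemma \ref{fac} and \eqref{abs} give, for $p'\le(\log n)^5$,
\begin{equation}\label{small}
\big\|\max_{i\ne j}|\omega V(i,j)|\big\|_{p'}\le L\delta_q\Big(\sum_{J\in\mathcal I}\frac{\vt_J^4}{a_J\Lambda_J^{2A}}\Big)^{1/2}\le C_AL\delta_q(\log n)^{1/2-A},
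\end{equation}
with $L$ independent of $A$. Given any $C_1$, we can therefore choose $A$ so that the right side is at most $(\log n)^{-C_1q}$ for all $q$.

\emph{The velocity.} Let $\phi=\phi(y,D)$ be smooth with compact support. Gaussian integration by parts gives
\[
\frac d{dt}\E\phi(Y_t,D)=-\sum_Ia_Ie^{-a_It}\,\E\big[\xi_I\partial_I\phi-e^{-a_It}\partial_I^2\phi\big].
\]
Apply \eqref{st}, conditionally on $Z$, to $\Phi=\partial_I\phi(Y_t,D)$. Apart from the remainder, we obtain
\[
-\sum_r\sum_{J_0,\dots,J_r}e^{-(a_{J_0}+\dots+a_{J_r})t}\,\E\,S_{J_0\dots J_r}\partial_{J_0}\cdots\partial_{J_r}\phi(Y_t,D).
\]
Split this sum according to the levels of $J_0,\dots,J_r$. In each part, select one position of \emph{highest} level, and call its index $I$. Remove the other $r$ derivatives by integrating by parts in $Z$. After taking real parts, the sum becomes $\E\langle\mathbf v_t,\nabla_y\phi(Y_t,D)\rangle$ for a random vector $\mathbf v_t$ which does not depend on $\phi$. Each part contributes to $\mathbf v_{t,I}$ a Wick polynomial of degree $r$ in $Z$, multiplied by $e^{-a_It}$. Its coefficients are the entries of $S$, weighted by $\omega_J$ in the $r$ other positions. We bound it by Lemma \ref{mom}(iii), conditionally on $M$, and claim that
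\begin{equation}\label{speed}
\int_0^\infty\|\mathbf v_{t,I}\|_p\,dt\le C(p\Lambda_I)^C/N_I .
\end{equation}

For $r=0$ this is Theorem \ref{stein}(a). For $r=1$ we use (b) and $\int_0^\infty e^{-a_It}(at)^{-1/2}dt\le C(aa_I)^{-1/2}$. The sum over levels $a\le a_I$ is then at most $(C(p\Lambda_I)^C+L\vt_I)/N_I$, and \eqref{abs} applies.

For $r\ge2$, take a tensor as in (c) and restrict its factors to their levels. Relabel them so that $V^0$ is in the selected position. The inequality $\|AB\|_{HS}\le\|A\|_{op}\|B\|_{HS}$, applied to the sum over $(i,j)$, gives
\begin{multline*}
\Big\|\sum_{i\ne j}y_{ij}V_I^0\,\omega V^1\otimes\dots\otimes\omega V^r\Big\|_{HS}\\
\le\max|y_{ij}|\,\Big(\sum_{i\ne j}|V_I^0(i,j)|^2\Big)^{1/2}\|\omega V^1\|_{op}\prod_{b=2}^r\max_{i\ne j}|\omega V^b(i,j)| .
\end{multline*}
By Lemma \ref{fac}, the terms with $V^0$, $V^1$ and $V^2$ are $\prec\sqrt{a_I}$, $\prec t^{-1/2}$ and $\prec\sqrt{a_I}/(n\sqrt t)$, each multiplied by its $\delta_q$. The third bound uses that the level of $V^2$ is at most $a_I$. Using $\omega_J\le n$ instead, their product is also $\prec n^C$, with the same $\delta_q$. To the other factors we apply \eqref{small}.

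For total order $q$, the number of tensors, the number of choices of levels, the coefficients $y_{ij}$ and the constant in Lemma \ref{mom}(iii) cost $L^q$ altogether, with $L$ independent of $A$. We choose $C_1$ large enough to compensate for this. By H\"older's inequality, the terms with $r\ge2$ then contribute at most $Le^{-t}\min(a_I/(nt),n^C)$ to $\|\mathbf v_{t,I}\|_p$. The integral of this bound is at most $La_I/n=L\vt_I^2/N_I$. With \eqref{abs}, this proves \eqref{speed}.

\emph{The remainder.} Choose $(i,j,x)$ uniformly and independently of everything else. Let $\xi'$ and $Y_t'$ be $\xi$ and $Y_t$ evaluated at $M^{ij,x}$. The same integration by parts writes the contribution of (d) as $\E\langle\mathbf v_t',\nabla_y\phi(Y_t',D)\rangle$. These terms have total order $Q+2$. So \eqref{small}, with $C_1$ large, gives $\|\mathbf v_{t,I}'\|_p\le\delta e^{-t}$, where $\delta=e^{-Q}$. Using an independent coin, put
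\[
(\hat Y_t,\hat{\mathbf v}_t)=\begin{cases}(Y_t,\mathbf v_t)&\text{with probability }1-\delta,\\ \big(Y_t',\ \frac{1-\delta}\delta\mathbf v_t'+\frac d{dt}Y_t'\big)&\text{with probability }\delta.\end{cases}
\]
Then, exactly,
\begin{equation}\label{cont}
\frac d{dt}\E\phi(\hat Y_t,D)=\E\langle\hat{\mathbf v}_t,\nabla_y\phi(\hat Y_t,D)\rangle .
\end{equation}
The coin changes $Y_0$ by at most $\delta^{1/p}n^C$ in $L^p$, and $\mathbf v_t$ by at most $\delta^{1/p}n^Ce^{-t}$. Both changes are negligible for $p\le2\log n$.

\emph{The coupling.} We have the crude bound $\|\hat{\mathbf v}_t\|_2\le n^Ce^{-t}$. So Lemma \ref{sup} applies to \eqref{cont} in the time variable $e^{-t}\in[0,1]$, with zero velocity in the coordinates of $D$. Glue the resulting path to our probability space along its initial value $(\hat Y_0,D)$. Its final value has coordinates $(1+\epsilon_I^2)^{1/2}\zeta_I$, where $\zeta$ is standard normal and independent of $D$. By \eqref{speed},
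\[
\|\xi_I-\zeta_I\|_p\le C\sqrt p\,\epsilon_I+C(p\Lambda_I)^C/N_I\qquad(I\in\mathcal I).
\]
Add independent standard normal $\zeta_I$ for $I\notin\mathcal I$, and set $g_j=\sum_I\sqrt j\alpha_{Ij}\zeta_I$. Then $\Z[e_I]=\sum_j\alpha_{Ij}(b_j+d_j)+\sqrt{v_I}\zeta_I$, which proves the theorem for $I\in\mathcal I$.

If $N_I<1$, the claim follows from Lemma \ref{wav}(i) and $\sum_j|\alpha_{Ij}|\le C$. The only other case is $a_I=2$ and $v_2=\E|w_{12}|^4-1=0$. Then $|w_{ij}|=1$ for $i\ne j$, so $X[T_2]=d_2-1$. Thus $R_I=0$ unless $\|M\|>9/4$, and Lemma \ref{eyy} applies.
\end{proof}

\section{Strong approximation and CLTs for PLES}
We work with the coupling of Theorem \ref{coup}. The letter $\Gamma$ denotes variables, not depending on $f,u,k$, with $\|\Gamma\|_p\le Cp^C$ for $2\le p\le\log n$.

\begin{lem}\label{kink}
Almost surely, $|X[\psi_u]-\Z[\psi_u]|\le\Gamma\Lambda(u)^C\ell(u)$ for all $|u|\le2$.
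\end{lem}
\begin{proof}
For an integer $h\ge1$, consider the indices with $h\le\Lambda_I<h+1$; necessarily $h\le2\log n$. If $\theta_I$ is the $b$-th angle of its level, counted from the nearer endpoint, then $N_I\asymp n\vt_I^3/b$ and $n\vt_I^3\asymp nb^3/a_I^3$. Summing first over levels and then over $b$ gives $\sum\min(1,N_I^2)\le Ce^{2h}$ for these indices. Apply Theorem \ref{coup} with exponent $\max(12,p,h)$. It shows that the supremum of $|R_I|\max(N_I,N_I^{1/6})$ over these indices has $L^p$ norm at most $C(ph)^C$. Summing over $h$ with weights $h^{-C-2}$, we get
\[
|R_I|\le\Gamma\Lambda_I^C\min(N_I^{-1},N_I^{-1/6})\qquad\text{for all }I .
\]

Let $\tilde\psi_u$ be the series in Lemma \ref{wav}(ii), regarded as a function on $\mathbb R$. The functionals $X$ and $\Z$ agree on affine functions, and all rearrangements below are absolutely convergent. With $\vt_a=\vt(u)+1/a$ and $N_a=n\eta_a\vt_a$, \eqref{level} gives
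\[
|X[\tilde\psi_u]-\Z[\psi_u]|\le\Gamma\sum_a\eta_a\log^C(e+n\vt_a^3)\min(N_a^{-1},N_a^{-1/6}).
\]
When $N_a\ge1$, the summand is $\log^C(e+n\vt_a^3)/(n\vt_a)\le C\Lambda(u)^C\ell(u)$. The levels with $1/a>\vt(u)+n^{-1/3}$ form a sum dominated by its last term, and there are $O(\Lambda(u))$ further levels with $N_a\ge1$. The first level with $N_a<1$ has $\eta_a\asymp\ell(u)$. From there on, $\eta_aN_a^{-1/6}$ decreases by a factor at least $\sqrt2$ per level. So the whole sum is at most $C\Lambda(u)^{C+1}\ell(u)$.

It remains to bound $X[r]$ for $r=\tilde\psi_u-\psi_u$, which vanishes on $[-2,2]$. For $0<y\le4$, the value $r(2+y)$ equals the second difference $r(2+y)-2r(2)+r(2-y)$. We use \eqref{level} and the bounds on $e_I$ and $e_I''$. If $2-u\le2y$, they give
\[
|r(2+y)|\le y+C\sum_a\min(\eta_a,y^2/\eta_a)\le Cy .
\]
If $2-u>2y$, they give
\[
|r(2+y)|\le Cy^2\sum_a\frac{\eta_a^2}{(2-u+\eta_a)^3}\le\frac{Cy^2}{2-u}.
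\]
For $y>4$ we trivially have $|r(2+y)|\le Cy$. The left edge is analogous. Hence $|r(\pm(2+y))|\le C\min(y,y^{3/2}/\vt(u))$, and so $|X[r]|\le C\T\ell(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The difference in (i) is $X[f_u]-\Z[f_u]$, and
\begin{equation}\label{fu}
f_u=-f'(u)\psi_u+\int_{-\infty}^u\psi_vf''(v)\,dv .
\end{equation}
Lemma \ref{kink} bounds the contribution of the first term. The range $v<-2$ contributes at most $\T n^{-4/3}$. The rest contributes at most $\Gamma\int_{-2}^2\Lambda^C\ell\le\Gamma L/n$. By \eqref{abs}, $L/n\le C\Lambda(u)^C\ell(u)$. This proves (i).

For (ii), let $\gamma=\gamma_{k/n}$. The sums over $\{l\le k\}$ and over $\{l:\lambda_l\le\gamma\}$ differ in $|\N(\gamma)|$ eigenvalues, all between $\gamma$ and $\lambda_k$. Thus
\begin{equation}\label{BA}
\Big|\mathcal B_n[f;k]-n\int_{-2}^\gamma f\rho_{sc}-X[f_\gamma]\Big|\le|\N(\gamma)|\,|\lambda_k-\gamma| .
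\end{equation}
Lemma \ref{av}, with the same grouping by the size of $\Lambda$ as above, gives $|\N(\gamma_{l/n})|\le\Gamma_0\log^C(2+\hat l)$ for $0\le l\le n$. Here we take $\Gamma_0\ge1+\T$, and $\|\Gamma_0\|_p\le Cp^C$ for $p\le(\log n)^2$. For $h=\lceil C'\Gamma_0^2\log^{2C}(2+\hat k)\rceil$ with $C'$ large, we get $|\N(\gamma_{(k\pm h)/n})|<h$. Hence $\gamma_{(k-h)/n}\le\lambda_k\le\gamma_{(k+h)/n}$, where a quantile with index outside $[0,1]$ is replaced by $\pm(2+\T n^{-2/3})$. So $|\lambda_k-\gamma|\le C\Gamma_0h\ell(\gamma)$, and (ii) follows from \eqref{BA} and (i).
\end{proof}

To analyze $\Z$ we use \eqref{cj}. The partial sums of $\sum_jb_j\sin(j\theta)/j$ are bounded. So the first sum in \eqref{Z} is at most $C(1+\sum_j|d_j|)\int_{-2}^2|\varphi'|$. The second sum is centered Gaussian, with covariance $\iint\varphi_1'(u)\varphi_2'(v)K(u,v)\,du\,dv$, where
\begin{equation}\label{K}
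K(u,v)=\frac1{\beta\pi^2}\log\frac{4\sin^2\frac{\theta_u+\theta_v}2}{|u-v|}+\sum_{j=1}^2\Big(v_j-\frac2\beta\Big)\frac{\sin j\theta_u\sin j\theta_v}{\pi^2j}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{clt}]
(i) Theorem \ref{main} gives $\|X[f_u]\|_p\le C_p$, so it suffices to treat $\N(u)$. Let $y=\Lambda(u)^C\ell(u)=o(\vt(u)^2)$, with $C$ from Lemma \ref{kink}. Let $\varphi$ be a smooth step from $1$ to $0$ on $[u,u+y]$. The decomposition into bumps in Lemma \ref{av} gives $\|\N(u)-X[\varphi]\|_p\le C_p\log\Lambda(u)$. Since $\varphi=\int\psi_v\varphi''(v)dv$, Lemma \ref{kink} gives $|X[\varphi]-\Z[\varphi]|\le\Gamma$. By \eqref{K}, $\Z[\varphi]$ is, up to $O(1)$ in $L^p$, a centered Gaussian of variance $\Lambda(u)/(\beta\pi^2)+O(\log\Lambda(u))$. This proves (i).

(ii) Let $u=\gamma_{k/n}=-2\cos\theta_0$, so that $2+u\sim\theta_0^2\asymp(k/n)^{2/3}$. After division by $2+u$, the error in Theorem \ref{main}(ii) is at most $\Gamma(\log k)^C/k$. By \eqref{cj},
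\[
(-1)^jc_j(\psi_u)=\frac2{\pi j}\int_0^{\theta_0}\sin j\theta\sin\theta\,d\theta=O\big(\min(\theta_0^3,\theta_0j^{-2})\big).
\]
So each fixed $j$ is negligible, and a Riemann sum gives
\[
\frac1{\theta_0^4}\sum_jjc_j(\psi_u)^2\longrightarrow\frac4{\pi^2}\int_0^\infty\frac{(\sin x-x\cos x)^2}{x^5}dx=\frac1{\pi^2}.
\]
Also $\sum_{j\ge1}c_{2j}(\psi_u)=(2+u)/4-c_0(\psi_u)/2$. Hence $\Z[\psi_u]/(2+u)$ tends to $N(\tau/4,2/(\beta\pi^2))$. The same estimates give $\|\Z[\psi_v]\|_2\le C(2+v)$, so the integral in \eqref{fu} contributes $O((2+u)^2)$. This proves (ii).
\end{proof}

\section{Partial sum process for Wigner matrices}
\begin{proof}[Proof of Theorem \ref{proc}]
At $t=k/n$, Theorem \ref{main} gives an error at most $\Gamma n^{-2/3}$. Consecutive quantiles are $O(n^{-2/3})$ apart. The function $t\mapsto n\int_{-2}^{\gamma_t}f\rho_{sc}$ has derivative $nf(\gamma_t)$, so its interpolation error is $O(n^{-2/3})$.

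By \eqref{K}, $\|\Z[\psi_u]-\Z[\psi_v]\|_p\le C_p|u-v|\log^{1/2}(8/|u-v|)$. By Kolmogorov's criterion, the H\"older norm of order $3/4$ of $u\mapsto\Z[\psi_u]$ has bounded moments. By \eqref{fu}, it controls the same norm of $u\mapsto\Z[f_u]$ for all $f\in\mathcal F$. So the interpolation error of $\Z[f_{\gamma_t}]$ is $O(n^{-1/2})$ in $L^p$.

Finally, $\|d_2-\sigma^2\|_p+\|d_3\|_p\le C_pn^{-1/2}$. Lemma \ref{mom}(iv) provides $g_1$, a function of $D$ and of an independent uniform variable, with $\|d_1-\sigma g_1\|_p\le C_pn^{-1/2}$. This proves the upper bound.

For $f(x)=x$ and $t=1$ the difference is $\Tr M-\sigma g_1$. If the $w_{ii}$ are signs, then $\Tr M\in n^{-1/2}\mathbb Z$, and the difference has $L^1$ norm at least $cn^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The partial sums are convex in $k$, while their Gaussian approximation is not. Let $h_k=\gamma_{(k+1)/n}-\gamma_{k/n}\asymp n^{-2/3}\hat k^{-1/3}$. The second difference of $\mathcal B_n[x;k]$ is $\lambda_{k+1}-\lambda_k\ge0$, and that of its centering is $O(h_k)$. Since $f_u=-\psi_u$,
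\begin{equation}\label{second}
\mathcal D_{k+1}-2\mathcal D_k+\mathcal D_{k-1}\ge W_k-Ch_k\Big(1+\sum_j|d_j|\Big).
\end{equation}
Here $W_k$ is the second difference of the Gaussian part of $\Z[\psi_{\gamma_{k/n}}]$. It is independent of $D$, and $\sum_j|d_j|$ is tight.

The test function of $W_k$ has derivative $1$ and $-1$ on two adjacent intervals, of lengths $h_{k-1}=h_k(1+O(1/\hat k))$ and $h_k$, and derivative zero elsewhere. So \eqref{K} gives
\[
h_k^{-2}\,\E W_k^2\longrightarrow\frac{4\log2}{\beta\pi^2}\qquad(\hat k\to\infty).
\]
Hence the right side of \eqref{second} exceeds any fixed multiple of $h_k$ with probability bounded below. This proves the first claim.

For the second, choose $\lfloor\sqrt n/4\rfloor$ indices in $[n/3,2n/3]$ at mutual distances at least $\sqrt n$. By \eqref{K}, the correlations of the corresponding $W_k$ tend to zero uniformly. Sudakov's minoration and Gaussian concentration give $\max W_k\ge c\sqrt{\log n}/n$ with probability tending to one. Now apply \eqref{second}.
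\end{proof}

\section{Appendix}
Here we state the known results used above, in the forms that we need. The first is the only input from the local theory of Wigner matrices.

\begin{lem}\label{eyy}
Let $\varpi=(\log n)^{C\log\log n}$ with $C$ large. Outside an event of probability at most $C\exp(-(\log n)^{c\log\log n})$, we have $\|M\|\le2+\varpi n^{-2/3}$ and $\max_{i,j}|G_{ij}(z)|\le C(1+\varpi/(n\eta))$ for all $z$.
\end{lem}
\begin{proof}
Apply \cite[Theorem 2.1]{EYY} to $(1+(\sigma^2-1)/n)^{-1/2}M$. For $\eta<\varpi/n$, use that $\eta\max_{i,j}|G_{ij}|$ increases with $\eta$.
\end{proof}

\begin{lem}[Cumulant expansion, cf.\ \cite{KKP,LP}]\label{cum}
Let $i\ne j$, and let $\kappa_{k,l}$ be the joint cumulant of $k$ copies of $w_{ij}$ and $l$ copies of $\bar w_{ij}$. For smooth $F$ with bounded derivatives,
\begin{multline*}
\E M_{ij}F=\sum_{1\le k+l\le Q}\frac{\kappa_{k+1,l}}{k!\,l!\,n^{(k+l+1)/2}}\E\,\partial_{ij}^k\partial_{ji}^lF\\
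+n^{-(Q+2)/2}\sum_{k+l=Q+1}\int_0^1\E\,r_{kl}(x,w_{ij})(\partial_{ij}^k\partial_{ji}^lF)(M^{ij,x})\,dx .
\end{multline*}
Here $|r_{kl}(x,w)|\le(CQ)^{CQ}(1+|w|)^{Q+2}$, and $|\kappa_{k,l}|\le(Cq)^{Cq}$ for $q=k+l$. Also $\kappa_{1,1}=1$, $\kappa_{2,0}=\tau$ and $\kappa_{2,2}=\kappa$. For $i=j$ the analogous formula holds with the single derivative $\partial_{ii}$.
\end{lem}
\begin{proof}
By the relation between moments and cumulants, the formula is exact without remainder for polynomials of degree at most $Q$ in $M_{ij},M_{ji}$. Subtract from $F$ its Taylor polynomial at $M^{ij,0}$. Then use the integral form of the remainder for $F$ and for its derivatives.
\end{proof}

\begin{lem}[Helffer--Sj\"ostrand formula]\label{hs}
Let $z_0=E_0+i\eta_0$ with $|E_0|\le5$ and $0<\eta_0\le5$. Let $h$ be real, smooth and supported in $[-5,5]$, with $|h^{(q)}(x)|\le C_{q,r}\eta_0^{-1-q}(1+|x-E_0|/\eta_0)^{-r}$ for all $q,r$. Then $h(x)=\int(z-x)^{-1}\nu(dz)$ on $\mathbb R$, where $\nu$ has bounded support, is localized at $z_0$, and satisfies $\nu(d\bar z)=\overline{\nu(dz)}$.
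\end{lem}
\begin{proof}
Take an almost analytic extension of the Schwartz function $\eta_0h(E_0+\eta_0x)$ as in \cite[Theorem 3.6]{Zw}. Rescale it, cut it off outside $|E|\le6$, and apply the Cauchy--Pompeiu formula.
\end{proof}

\begin{lem}[Periodic Meyer wavelets {\cite[Sections 4.2 and 9.3]{Da}}]\label{meyer}
There is a smooth real function $\Omega$, supported in $[1/3,4/3]$, such that $1$ and the functions
\[
2a^{-1/2}\sum_{j\ge1}\Omega(j/a)\cos j\big(\theta-(2b+1)\pi/a\big),\qquad a=1,2,4,\dots,\quad0\le b<a,
\]
form an orthonormal basis of $L^2([0,2\pi],d\theta/2\pi)$.
\end{lem}

\begin{lem}\label{mom}
Let $p\ge2$, and let $x_1,\dots,x_N$ be independent and centered, with $\|x_i\|_q\le Cq^C$ for all $q\ge2$.

(i) For deterministic $A$, $\|x^*Ax-\E x^*Ax\|_p\le Cp^C\|A\|_{HS}$.

(ii) If $F^{(i)}$ is $F=F(x)$ with $x_i$ resampled, then $\|F-\E F\|_p\le C\sqrt p\,\|(\sum_i|F-F^{(i)}|^2)^{1/2}\|_p$.

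(iii) For a standard normal vector $Z$ and $r\ge1$, the Wick polynomial $\sum t_{J_1\dots J_r}{:}Z_{J_1}\cdots Z_{J_r}{:}$ has $L^p$ norm at most $2(pr)^{r/2}\|t\|_{HS}$.

(iv) If the $x_i$ are real with variance one, the quantile coupling of $N^{-1/2}\sum x_i$ with a standard normal variable has $L^p$ error at most $C_pN^{-1/2}$.
\end{lem}
\begin{proof}
Part (i) follows by applying Burkholder's inequality twice. For (ii) see \cite[Theorem 2]{BBLM}, for (iii) see \cite[Theorem 5.10]{Ja}, and for (iv) see \cite{Bob}.
\end{proof}

\begin{lem}[Superposition principle]\label{sup}
Let $Y_t,\mathbf v_t$, $t\in[0,1]$, be jointly measurable processes in $\mathbb R^N$, with $Y$ continuous and $\int_0^1\E|\mathbf v_t|^2dt<\infty$. Suppose that $\frac d{dt}\E\phi(Y_t)=\E\langle\mathbf v_t,\nabla\phi(Y_t)\rangle$ for all $\phi\in C_c^\infty$. Then there is a continuous process $y_t$ with the same one-time laws as $Y_t$, such that $\|y_{1,I}-y_{0,I}\|_p\le\int_0^1\|\mathbf v_{t,I}\|_p\,dt$ for every coordinate $I$ and every $p\ge1$.
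\end{lem}
\begin{proof}
The laws solve the continuity equation with the vector field $\E[\mathbf v_t\mid Y_t=y]$. By \cite[Theorem 8.2.1]{AGS}, they are the marginals of a random integral curve of this field. Now use the inequalities of Minkowski and Jensen.
\end{proof}

\end{document}
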